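\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}

\begin{document}
\title{Tests for a monotone hazard: a short proof of asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groeneboom and Jongbloed proved that two $L_1$-type statistics for testing monotonicity of a hazard rate are asymptotically normal, at rate $n^{5/6}$, when the hazard has a positive continuous derivative. We give a short proof with the same conditions, centering and variances. A midpoint inequality shows that the gap between a Brownian path with strongly convex drift and its greatest convex minorant is determined locally. This gives one bound on the joint cumulants of the gap, from which both the limiting variance and the normality follow. The empirical integrating measure is removed by a leave-one-out computation. The proof needs no blocks, mixing coefficients or $p$-variation norms, and no distribution theory for Brownian motion with parabolic drift.
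\end{abstract}

\noindent{\small AMS subject classification. Primary: 62E20, secondary: 62N03.}

\section{Introduction}
\label{sec:intro}
Let $X_1,\dots,X_n$ be independent lifetimes with distribution function $F_0$ and density $f_0$ on $[0,\infty)$. The hazard rate $h_0=f_0/(1-F_0)$ is the rate at which the units that are still working fail. Wear during a period $[0,a]$ shows up as an increase of $h_0$ on that period or, equivalently, as convexity of the cumulative hazard $H_0=-\log(1-F_0)$. Tests of this hypothesis were proposed by, among others, \textsc{Hall and Van Keilegom} (2005) and \textsc{Groeneboom and Jongbloed} (2013). We refer to the latter paper as GJ, and use the numbering of its arXiv version.

Write $\F_n$ for the empirical distribution function, $\HH_n=-\log(1-\F_n)$, $\hat H_n$ for the greatest convex minorant of $\HH_n$ on $[0,a]$, and $\hat F_n=1-\exp(-\hat H_n)$. The statistics of GJ are
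\[
T_n=\int_{[0,a]}\bigl\{\HH_n(x-)-\hat H_n(x)\bigr\}\,d\F_n(x),\qquad
U_n=\int_{[0,a]}\bigl\{\F_n(x-)-\hat F_n(x)\bigr\}\,d\F_n(x).
\]
They are studied under the following condition, which implies $F_0(a)<1$. Derivatives at the endpoints are one-sided.
\begin{itemize}
\item[(H)] On $[0,a]$, the hazard $h_0$ is continuously differentiable, $h_0>0$ and $h_0'>0$.
\end{itemize}
The main result of GJ is that, under (H),
\begin{equation}
\label{eq:main}
n^{5/6}\{T_n-ED_n\}\tod N(0,\sigma_{H_0}^2)\quad\text{and}\quad
n^{5/6}\{U_n-EU_n\}\tod N(0,\sigma_{F_0}^2).
\end{equation}
Here $D_n$ is a Brownian counterpart of $T_n$. The full statements are Theorems \ref{th:T} and \ref{th:U} below.

The proof in GJ starts from a limit theorem for Brownian motion with parabolic drift, which rests on mixing properties derived from \textsc{Groeneboom} (1989) and on a central limit theorem for mixing sequences. That theorem is extended to minorants on finite intervals and then used in a decomposition of $[0,a]$ into big and small blocks. Finally, $p$-variation estimates are used to replace $dF_0$ by $d\F_n$. The closest related results are those of \textsc{Durot and Tocquet} (2003) for regression, of \textsc{Kulikov and Lopuha\"a} (2008) for densities, and their common extension by \textsc{Lopuha\"a and Musta} (2018). The last of these covers hazards with two continuous derivatives and a nonrandom integrating measure. It also obtains normality from mixing and from big and small blocks.

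Our proof of (\ref{eq:main}) treats the integral over $[0,a]$ in one piece. In section \ref{sec:local} we show that the joint cumulants of the gap between a Brownian path with convex drift and its minorant decay exponentially. In section \ref{sec:brownian} we integrate this bound. At order two it gives the limiting variance by dominated convergence, and at higher orders it gives normality. In section \ref{sec:statistics} we pass from $dF_0$ to $d\F_n$, using the fact that one observation moves the gap by $O(1/n)$. Apart from textbook facts, the only outside result needed is the Koml\'os--Major--Tusn\'ady embedding, which GJ also use.

The individual techniques are known, and our contribution is to show that they suffice for this problem. We keep from GJ the reduction to Brownian motion and the scaling that identifies the constants. Comparison with a minorant on a moving window appears in \textsc{Kulikov and Lopuha\"a} (2008) and \textsc{Lopuha\"a and Musta} (2018). There it is justified by tail bounds for the inverse process, which we replace by a midpoint inequality. Proving normality by showing that local dependence makes the higher cumulants small is a classical method; see \textsc{Brillinger} (1975), \textsc{Janson} (1988) and, for geometric functionals, \textsc{Baryshnikov and Yukich} (2005). The leave-one-out computation comes from learning theory. It is due to \textsc{Feldman and Vondr\'ak} (2018), and we follow the version in \textsc{Bousquet, Klochkov and Zhivotovskiy} (2020).

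\section{The local problem}
\label{sec:local}
For a function $f$ on a closed interval $I$, let $\Gamma f$ denote $f$ minus its greatest convex minorant on $I$. We call $\Gamma f$ the \emph{gap} of $f$. It vanishes if $f$ is convex, and it is unchanged if an affine function is added to $f$. The operator $\Gamma$ commutes with multiplication by positive constants and with affine changes of the argument. With $\|\cdot\|_\infty$ the supremum norm on $I$, we also have
\begin{equation}
\label{eq:lip}
\|\Gamma f-\Gamma\tilde f\|_\infty\le 2\|f-\tilde f\|_\infty ,
\end{equation}
a form of Marshall's lemma. Indeed, the minorant of either function, lowered by $\|f-\tilde f\|_\infty$, is a convex minorant of the other.

For $K\ge0$ and $s\in I$, let $\Gamma^Kf(s)$ be the gap at $s$ of the restriction of $f$ to the window $I\cap[s-K,s+K]$. Then $0=\Gamma^0f\le\Gamma^Kf\le\Gamma f$, and $\Gamma^Kf(s)$ depends only on the increments of $f$ in the window.

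Let $W$ be standard two-sided Brownian motion, and fix $\kappa,b>0$. We consider processes
\begin{equation}
\label{eq:class}
Y(s)=\phi(s)+\int_0^s\sqrt{g(r)}\,dW(r),\quad s\in I,\qquad \phi''\ge2\kappa,\quad 0\le g\le b,
\end{equation}
where $I$ is a closed, possibly unbounded, interval containing $0$, and $\phi\in C^2(I)$ and $g\in C(I)$ are nonrandom.

Recall that the joint cumulant of $\xi_1,\dots,\xi_k$ is
\[
\cum(\xi_1,\dots,\xi_k)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}E\prod_{i\in A}\xi_i,
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. It is multilinear. By H\"older's inequality its modulus is at most a constant, depending on $k$, times $\prod_i\|\xi_i\|_k$, where $\|\xi\|_p=(E|\xi|^p)^{1/p}$. It vanishes if the variables split into two nonempty groups that are independent of each other. For $k=2$ it is the covariance, and $\cum(\xi,\dots,\xi)$ is the $k$th cumulant of $\xi$. See \textsc{Brillinger} (1975), section 2.3.

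\begin{theorem}
\label{th:cum}
Let $Y$ be as in (\ref{eq:class}), let $k\ge2$ and $s_1,\dots,s_k\in I$, and put $d=\max_{i,j}|s_i-s_j|$. Then
\[
\bigl|\cum\bigl(\Gamma Y(s_1),\dots,\Gamma Y(s_k)\bigr)\bigr|\le c_k\,e^{-d/(2k)},
\]
where $c_k$ depends only on $k$, $\kappa$ and $b$.
\end{theorem}

The theorem rests on a localization lemma, whose short proof is in the appendix.

\begin{lemma}
\label{lem:loc}
Let $Y$ be as in (\ref{eq:class}). For all $p\ge1$, $K\ge0$ and $s\in I$,
\[
\|\Gamma Y(s)-\Gamma^KY(s)\|_p\le c_p\,e^{-K},
\]
where $c_p$ depends only on $p$, $\kappa$ and $b$. In particular, taking $K=0$, $\|\Gamma Y(s)\|_p\le c_p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:cum}]
Order the points and take $K=d/(2k)$. If $d>0$, then $s_{j+1}-s_j\ge d/(k-1)>2K$ for some $j$. Since $Y$ has independent increments, the variables $\Gamma^KY(s_i)$ with $i\le j$ are independent of those with $i>j$. Hence
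\[
\cum\bigl(\Gamma^KY(s_1),\dots,\Gamma^KY(s_k)\bigr)=0.
\]
This also holds if $d=0$, because $\Gamma^0Y=0$. Now replace $\Gamma^K$ by $\Gamma$ in one argument at a time. By multilinearity and Lemma \ref{lem:loc} with $p=k$, each of the $k$ replacements changes the cumulant by at most a constant times $e^{-K}$.
\end{proof}

The constants in (\ref{eq:main}) come from the process $V(s)=W(s)+s^2$, $s\in\R$, and its greatest convex minorant $C$. For each $t$, the process $s\mapsto V(t+s)-V(t)-2ts$ is distributed as $V$. So $\Gamma V=V-C$ is stationary, with $\Gamma V(0)=-C(0)=|C(0)|$, and
\begin{equation}
\label{eq:sigma}
\sigma^2:=2\int_0^\infty\cov\bigl(-C(0),V(t)-C(t)\bigr)\,dt=\int_\R\cov\bigl(\Gamma V(0),\Gamma V(t)\bigr)\,dt .
\end{equation}
The integrals converge absolutely by Theorem \ref{th:cum}. For $\alpha,\beta>0$, the process $Y(s)=\alpha s^2+\sqrt\beta\,W(s)$ on $\R$ is distributed as $s\mapsto\alpha^{-1/3}\beta^{2/3}\,V(\alpha^{2/3}\beta^{-1/3}s)$. For this process, therefore,
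\begin{equation}
\label{eq:scaling}
E\,\Gamma Y(0)=\alpha^{-1/3}\beta^{2/3}E|C(0)|,\qquad
\int_\R\cov\bigl(\Gamma Y(0),\Gamma Y(t)\bigr)\,dt=\alpha^{-4/3}\beta^{5/3}\sigma^2 .
\end{equation}

\section{A Brownian central limit theorem and the embedding}
\label{sec:brownian}
From now on, $c$ and $c_k$ denote constants that may change from line to line. They may depend on $F_0$, $a$ and the weight $w$ below, but not on $n$. Put $L=F_0/(1-F_0)$ and, for a continuous function $w$ on $[0,a]$, define
\begin{equation}
\label{eq:Vn}
V_n(x)=H_0(x)+n^{-1/2}W(L(x)),\quad x\in[0,a],\qquad D_n(w)=\int_0^a w\,\Gamma V_n\,dF_0 .
\end{equation}
The variable $D_n$ of GJ is $D_n(1)$. The weight $w=1-F_0$ will serve for $U_n$.

\begin{theorem}
\label{th:BM}
Assume (H), and let $w$ be continuous on $[0,a]$. Then
\[
n^{2/3}ED_n(w)\to\mu(w)\quad\text{and}\quad n^{5/6}\{D_n(w)-ED_n(w)\}\tod N\bigl(0,\sigma^2(w)\bigr),
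\]
where
\[
\mu(w)=E|C(0)|\int_0^a\Bigl(\frac{2h_0f_0}{h_0'}\Bigr)^{1/3}\frac{w}{1-F_0}\,dF_0,\qquad
\sigma^2(w)=\sigma^2\int_0^a\Bigl(\frac{2h_0f_0}{h_0'}\Bigr)^{4/3}\Bigl(\frac{w}{1-F_0}\Bigr)^2dF_0 .
\]
\end{theorem}

For the proof we magnify $V_n$ around a point $x\in[0,a]$. Put
\[
m=n^{1/3},\qquad \alpha=\tfrac12h_0',\qquad \beta=L'=h_0^2/f_0=h_0e^{H_0},\qquad I_{n,x}=[-mx,m(a-x)],
\]
and define
\begin{align*}
Y_{n,x}(s)&=m^2\bigl\{H_0(x+s/m)-H_0(x)-h_0(x)s/m\bigr\}+\int_0^s\sqrt{\beta(x+r/m)}\,dW(r),&&s\in I_{n,x},\\
Y_x(s)&=\alpha(x)s^2+\sqrt{\beta(x)}\,W(s),&&s\in\R .
\end{align*}
All these processes satisfy (\ref{eq:class}) with the same constants $\kappa=\min\alpha$ and $b=\max\beta$. After subtraction of the affine function $m^2V_n(x)+mh_0(x)s$, the process $s\mapsto m^2V_n(x+s/m)$ is Gaussian with the same mean and covariance as $Y_{n,x}$. Thus
\begin{equation}
\label{eq:magnify}
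\bigl(m^2\,\Gamma V_n(x+s/m)\bigr)_{s\in I_{n,x}}\eqd\bigl(\Gamma Y_{n,x}(s)\bigr)_{s\in I_{n,x}} .
\end{equation}

\begin{lemma}
\label{lem:freeze}
Under (H), $\|\Gamma Y_{n,x}(t)-\Gamma Y_x(t)\|_2\to0$ for every $x\in(0,a)$ and $t\in\R$.
\end{lemma}

\begin{proof}
Let $K\ge|t|$, and suppose that $[-2K,2K]\subset I_{n,x}$. On $[-2K,2K]$ the drifts of $Y_{n,x}$ and $Y_x$ differ by at most $2K^2\omega(2K/m)$, where $\omega$ is the modulus of continuity of $h_0'$. The function $\sqrt\beta$ is Lipschitz. By Doob's inequality on each side of $0$, the supremum over $[-2K,2K]$ of the absolute difference of the Brownian terms therefore has $L_2$-norm at most $cK^{3/2}/m$. Applying (\ref{eq:lip}) on $[t-K,t+K]$, and Lemma \ref{lem:loc} to both processes, we get
\begin{equation}
\label{eq:freeze}
\|\Gamma Y_{n,x}(t)-\Gamma Y_x(t)\|_2\le c\bigl\{K^2\omega(2K/m)+K^{3/2}/m+e^{-K}\bigr\},
\end{equation}
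with $c$ independent of $x$, $t$ and $K$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BM}]
Write $v=wf_0$ and
\[
Z_n=n^{5/6}D_n(w)=m^{-1/2}\int_0^{ma}m^2\,\Gamma V_n(s/m)\,v(s/m)\,ds .
\]
The moment bound in Lemma \ref{lem:loc} justifies each use of Fubini's theorem below.

\emph{Mean.} By (\ref{eq:magnify}), Lemma \ref{lem:freeze}, bounded convergence and (\ref{eq:scaling}),
\begin{equation}
\label{eq:mean}
n^{2/3}ED_n(w)=\int_0^aE\,\Gamma Y_{n,x}(0)\,v(x)\,dx\to E|C(0)|\int_0^a\alpha^{-1/3}\beta^{2/3}v\,dx=\mu(w).
\end{equation}

\emph{Variance.} Again by (\ref{eq:magnify}),
\[
\var Z_n=\int_0^a\int_{I_{n,x}}\cov\bigl(\Gamma Y_{n,x}(0),\Gamma Y_{n,x}(t)\bigr)\,v(x)\,v(x+t/m)\,dt\,dx .
\]
By Theorem \ref{th:cum} the integrand is at most $ce^{-|t|/4}$ in modulus. By Lemma \ref{lem:freeze} it converges to $\cov(\Gamma Y_x(0),\Gamma Y_x(t))\,v(x)^2$ for all $x\in(0,a)$ and $t\in\R$. Dominated convergence and (\ref{eq:scaling}) give
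\[
\var Z_n\to\sigma^2\int_0^a\alpha^{-4/3}\beta^{5/3}v^2\,dx=\sigma^2(w).
\]

\emph{Higher cumulants.} Let $k\ge3$. By multilinearity, (\ref{eq:magnify}) with $x=0$, and Theorem \ref{th:cum}, the modulus of the $k$th cumulant of $Z_n$ is at most
\[
c_k\,m^{-k/2}\int_{[0,ma]^k}\exp\Bigl\{-\frac1{2k}\max_i|s_i-s_1|\Bigr\}\,ds_1\cdots ds_k=O\bigl(m^{1-k/2}\bigr)\to0 .
\]

So all cumulants, and hence all moments, of $Z_n-EZ_n$ converge to those of $N(0,\sigma^2(w))$. A normal law is determined by its moments, and the theorem follows.
\end{proof}

We now connect $V_n$ with the sample, as in GJ. Since $\HH_n$ can be infinite on $[0,a]$, we truncate the logarithm. Let $q=\frac12\{1+F_0(a)\}$, and define
\[
\psi(u)=-\log\bigl(1-\min(u,q)\bigr),\quad u\in[0,1],\qquad G_n=\Gamma(\psi\circ\F_n)\ \text{ on }[0,a].
\]
The function $\psi$ is Lipschitz, and $\psi\circ F_0=H_0$ on $[0,a]$. On the event $\Omega_n=\{\F_n(a)\le q\}$ we have $G_n=\HH_n-\hat H_n$. With $\delta_n=\sup_x|\F_n(x)-F_0(x)|$,
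\begin{equation}
\label{eq:delta}
E\delta_n^2\le c/n,\qquad 1_{\Omega_n^c}\le c\,\delta_n^2,\qquad 0\le G_n\le c\,\delta_n .
\end{equation}
The first bound follows from the Dvoretzky--Kiefer--Wolfowitz inequality $\PP(\delta_n>z)\le ce^{-2nz^2}$. The second holds because $\delta_n\ge q-F_0(a)$ outside $\Omega_n$. The third follows from (\ref{eq:lip}) and $\Gamma H_0=0$.

\begin{lemma}
\label{lem:embed}
For each $n\ge2$, the sample and $W$ can be defined on one probability space in such a way that $E\|G_n-\Gamma V_n\|_\infty\le c\,n^{-1}\log n$.
\end{lemma}

\begin{proof}
Theorem 3 of \textsc{Koml\'os, Major and Tusn\'ady} (1975), combined with the quantile transformation, provides a sample and a Brownian bridge $B_n$ such that
\[
\PP\Bigl\{\sup_x\bigl|n\{\F_n(x)-F_0(x)\}-\sqrt n\,B_n(F_0(x))\bigr|>A_1\log n+z\Bigr\}\le A_2e^{-A_3z},\qquad z>0,
\]
with absolute constants $A_1,A_2,A_3>0$. Take $W(t)=(1+t)B_n(t/(1+t))$, $t\ge0$. This is a Brownian motion, and $W\circ L=(B_n\circ F_0)/(1-F_0)$. Hence
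\[
E\Bigl\|H_0+\frac{\F_n-F_0}{1-F_0}-V_n\Bigr\|_\infty\le\frac{c\log n}{n}.
\]
Moreover,
\[
\Bigl\|\psi\circ\F_n-H_0-\frac{\F_n-F_0}{1-F_0}\Bigr\|_\infty\le c\,\delta_n^2 .
\]
On $\Omega_n$ this is Taylor's formula. Outside $\Omega_n$ it follows from (\ref{eq:delta}), since the left side is bounded. Take expectations, add the two bounds, and apply (\ref{eq:lip}).
\end{proof}

\section{Central limit results for the test statistics}
\label{sec:statistics}
It remains to deal with the integrating measure $d\F_n$. For a fixed integrand of size $n^{-1/2}$, replacing $d\F_n$ by $dF_0$ would cause an error of order $1/n$. The same is true for $G_n$, because it depends so little on each observation.

\begin{lemma}
\label{lem:loo}
For $w$ continuous on $[0,a]$,
\[
\Bigl\|\int_{[0,a]}w\,G_n\,d(\F_n-F_0)\Bigr\|_2\le\frac cn .
\]
\end{lemma}

\begin{proof}
For $A\subset\{1,\dots,n\}$, put $\F_n^A(x)=n^{-1}\sum_{k\notin A}1\{X_k\le x\}$. Let $g_A=w\,\Gamma(\psi\circ\F_n^A)$ on $[0,a]$ and $g_A=0$ elsewhere, and let $\bar g_A=g_A-\int g_A\,dF_0$. By (\ref{eq:lip}) and (\ref{eq:delta}),
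\begin{equation}
\label{eq:stable}
\sup_x|\bar g_A(x)-\bar g_{A\cup\{j\}}(x)|\le c/n,\qquad \sup_x|\bar g_\emptyset(x)|\le c\,\delta_n .
\end{equation}
The integral in the lemma equals $n^{-1}\sum_i\bar g_\emptyset(X_i)$. It is therefore within $c/n$ of $n^{-1}\sum_i\eta_i$, where $\eta_i=\bar g_{\{i\}}(X_i)$. Also, $E\eta_i^2\le cE(\delta_n+1/n)^2\le c/n$.

For $i\ne j$, put $\eta_{ij}=\bar g_{\{i,j\}}(X_i)$. Given $(X_k)_{k\ne i}$, both $\eta_i$ and $\eta_{ij}$ have mean zero, while $\eta_{ji}$ is constant. So $E\eta_i\eta_{ji}=E\eta_{ij}\eta_{ji}=0$ and, by symmetry, $E\eta_{ij}\eta_j=0$. Together with (\ref{eq:stable}) this gives
\[
E\eta_i\eta_j=E(\eta_i-\eta_{ij})(\eta_j-\eta_{ji})\le c/n^2 .
\]
Summing over $i$ and $j$, we find $E(\sum_i\eta_i)^2\le c$.
\end{proof}

We can now prove Theorems 4.1 and 4.2 of GJ. Recall that $C$ and $\sigma^2$ were defined at (\ref{eq:sigma}).

\begin{theorem}
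\label{th:T}
Assume (H), and let $D_n=D_n(1)$ be given by (\ref{eq:Vn}). Then
\[
n^{5/6}\{T_n-ED_n\}\tod N(0,\sigma_{H_0}^2),\qquad
\sigma_{H_0}^2=2^{4/3}\sigma^2\int_0^a\frac{h_0^2\,(h_0f_0)^{1/3}}{(h_0')^{4/3}}\,dH_0,
\]
and
\[
n^{2/3}ED_n\to E|C(0)|\int_0^a\Bigl(\frac{2h_0f_0}{h_0'}\Bigr)^{1/3}dH_0 .
\]
\end{theorem}

\begin{theorem}
\label{th:U}
Assume (H), and let $e_n$ be either $EU_n$ or $\int_0^aE\{\F_n(x-)-\hat F_n(x)\}\,dF_0(x)$. Then
\[
n^{5/6}\{U_n-e_n\}\tod N(0,\sigma_{F_0}^2),\qquad
\sigma_{F_0}^2=\sigma^2\int_0^a\Bigl(\frac{2h_0f_0}{h_0'}\Bigr)^{4/3}dF_0,
\]
and
\[
n^{2/3}e_n\to E|C(0)|\int_0^a\Bigl(\frac{2h_0f_0}{h_0'}\Bigr)^{1/3}dF_0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:T} and \ref{th:U}]
Work on the probability space of Lemma \ref{lem:embed}. That lemma and Lemma \ref{lem:loo} give
\begin{equation}
\label{eq:both}
E\Bigl|\int_{[0,a]}w\,G_n\,d\nu-D_n(w)\Bigr|\le\frac{c\log n}{n},\qquad\text{for }\nu=F_0\text{ and for }\nu=\F_n .
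\end{equation}
Almost surely there are no ties, so the jumps of $\F_n$ have size $1/n$. On $\Omega_n$ the jumps of $\HH_n$ in $[0,a]$ are then at most $c/n$, and so $|T_n-\int_{[0,a]}G_n\,d\F_n|\le c/n$. Since $\PP(\Omega_n)\to1$, (\ref{eq:both}) shows that $T_n=D_n(1)+O_p(n^{-1}\log n)$. Theorem \ref{th:T} now follows from Theorem \ref{th:BM} with $w=1$.

For $U_n$, note that $\F_n-\hat F_n=(1-\F_n)(e^{G_n}-1)$ on $\Omega_n$. By (\ref{eq:delta}), this implies
\[
\sup_{x\in[0,a]}\bigl|\F_n(x-)-\hat F_n(x)-\{1-F_0(x)\}G_n(x)\bigr|\le c\,(\delta_n^2+1/n).
\]
The inequality also holds outside $\Omega_n$, since its left side is bounded. Combining it with (\ref{eq:both}), we get
\begin{equation}
\label{eq:Uapprox}
E\Bigl|\int_{[0,a]}\bigl\{\F_n(x-)-\hat F_n(x)\bigr\}\,d\nu(x)-D_n(1-F_0)\Bigr|\le\frac{c\log n}{n}
\end{equation}
for both choices of $\nu$. Hence $U_n=D_n(1-F_0)+O_p(n^{-1}\log n)$, and both versions of $e_n$ equal $ED_n(1-F_0)+O(n^{-1}\log n)$. Theorem \ref{th:U} follows from Theorem \ref{th:BM} with $w=1-F_0$.
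\end{proof}

The supplementary results of GJ on these statistics follow from the same estimates.

\begin{remark}
Suppose, in addition to (H), that $h_0'$ is H\"older continuous with exponent $\theta\in(\frac12,1]$. In (\ref{eq:mean}), use (\ref{eq:freeze}) with $t=0$ and $K=\log n$ when $2K/m\le x\le a-2K/m$, and the moment bound of Lemma \ref{lem:loc} for the other $x$. This gives
\[
n^{2/3}ED_n(w)=\mu(w)+O\bigl(n^{-\theta/3}(\log n)^3\bigr)=\mu(w)+o(n^{-1/6}).
\]
So $T_n$ and $U_n$ can then be centered at $n^{-2/3}\mu(1)$ and $n^{-2/3}\mu(1-F_0)$, respectively. Lemmas 3.6 and 4.2 of GJ give this for bounded $h_0''$.
\end{remark}

\begin{remark}
The proof of (\ref{eq:Uapprox}) uses (H) only through $F_0(a)<1$ and the convexity of $H_0$ on $[0,a]$. If $h_0$ is constant on $[0,a]$, then $\Gamma V_n=n^{-1/2}\Gamma(W\circ L)$, and (\ref{eq:Uapprox}) yields
\[
n^{1/2}U_n\tod\int_0^a(1-F_0)\,\Gamma(W\circ L)\,dF_0 .
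\]
This is Theorem 4.3 of GJ.
\end{remark}

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:loc}]
Fix $s\in I$, write $B=Y-\phi$, and put
\[
M=\sup_{t\in I}\frac{|B(t)-B(s)|}{1+|t-s|}.
\]
On either side of $s$, the process $B(t)-B(s)$ is distributed as a standard Brownian motion evaluated at the times $|\int_s^tg|\le b|t-s|$. For $z>0$, a standard Brownian motion reaches the line $r\mapsto z+zr/b$ with probability $e^{-2z^2/b}$. Hence
\begin{equation}
\label{eq:M}
\PP(M>z)\le4e^{-2z^2/b},\qquad z>0 .
\end{equation}

Since $M<\infty$ almost surely, $Y$ lies above a strictly convex parabola, and so does its greatest convex minorant. The minorant is therefore not affine on any half-line. As $Y$ is continuous, $s$ belongs to a compact interval $[u,v]\subset I$ on which the minorant is the chord joining $(u,Y(u))$ and $(v,Y(v))$. If $\Gamma Y(s)=0$, we take $u=v=s$.

Put $\ell=v-u$, so that $|B(t)-B(s)|\le M(1+\ell)$ on $[u,v]$. At the midpoint of $[u,v]$, the path $Y$ lies on or above its chord. Together with $\phi''\ge2\kappa$, this gives
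\[
\frac{\kappa\ell^2}4\le\frac{\phi(u)+\phi(v)}2-\phi\Bigl(\frac{u+v}2\Bigr)
\le B\Bigl(\frac{u+v}2\Bigr)-\frac{B(u)+B(v)}2\le2M(1+\ell).
\]
It follows that $\ell\le R:=1+16M/\kappa$.

The convex function $\phi$ lies on or below its own chord over $[u,v]$. So $\Gamma Y(s)$ is at most the height of $B(s)$ above the chord of $B$, and
\[
\Gamma Y(s)\le M(1+R)\le\kappa R^2 .
\]
If $K\ge R$, the window around $s$ contains $[u,v]$. The minorant computed on the window then lies on or below the chord of $Y$ over $[u,v]$. This means that $\Gamma^KY(s)\ge\Gamma Y(s)$, so the two are equal. Consequently, for all $K\ge0$,
\[
0\le\Gamma Y(s)-\Gamma^KY(s)\le\kappa R^2\,1\{R>K\}\le\kappa R^2e^{R}\,e^{-K}.
\]
By (\ref{eq:M}), $\|R^2e^R\|_p$ is bounded in terms of $p$, $\kappa$ and $b$ alone.
\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
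\item \textsc{Baryshnikov, Yu. and Yukich, J.\,E.} (2005). Gaussian limits for random measures in geometric probability. \emph{Ann. Appl. Probab.} \textbf{15}, 213--253.
\item \textsc{Bousquet, O., Klochkov, Y. and Zhivotovskiy, N.} (2020). Sharper bounds for uniformly stable algorithms. \emph{Conference on Learning Theory}. arXiv:1910.07833.
\item \textsc{Brillinger, D.\,R.} (1975). \emph{Time Series: Data Analysis and Theory}. Holt, Rinehart and Winston, New York.
\item \textsc{Durot, C. and Tocquet, A.-S.} (2003). On the distance between the empirical process and its concave majorant in a monotone regression framework. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39}, 217--240.
\item \textsc{Feldman, V. and Vondr\'ak, J.} (2018). Generalization bounds for uniformly stable algorithms. \emph{Advances in Neural Information Processing Systems} \textbf{31}. arXiv:1812.09859.
\item \textsc{Groeneboom, P.} (1989). Brownian motion with a parabolic drift and Airy functions. \emph{Probab. Theory Related Fields} \textbf{81}, 79--109.
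\item \textsc{Groeneboom, P. and Jongbloed, G.} (2013). Testing monotonicity of a hazard: asymptotic distribution theory. \emph{Bernoulli} \textbf{19}, 1965--1999. arXiv:1101.3333.
\item \textsc{Hall, P. and Van Keilegom, I.} (2005). Testing for monotone increasing hazard rate. \emph{Ann. Statist.} \textbf{33}, 1109--1137.
\item \textsc{Janson, S.} (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} \textbf{16}, 305--312.
\item \textsc{Koml\'os, J., Major, P. and Tusn\'ady, G.} (1975). An approximation of partial sums of independent RV's and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{32}, 111--131.
\item \textsc{Kulikov, V.\,N. and Lopuha\"a, H.\,P.} (2008). Distribution of global measures of deviation between the empirical distribution function and its concave majorant. \emph{J. Theoret. Probab.} \textbf{21}, 356--377.
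\item \textsc{Lopuha\"a, H.\,P. and Musta, E.} (2018). The distance between a naive cumulative estimator and its least concave majorant. \emph{Statist. Probab. Lett.} \textbf{139}, 119--128. arXiv:1706.05173.
\end{list}
\endgroup

\end{document}
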